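\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par\smallskip}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}
\def\G{{\cal G}}\def\T{{\cal T}}\def\K{{\cal K}}\def\Hi{{\cal H}}
\def\Oo{{\cal O}}\def\Ri{{\cal R}}\def\U{{\cal U}}\def\V{{\bf V}}
\def\sa{{\sf a}}\def\scc{{\sf c}}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\sg}{sg}

\begin{document}

\title{Non standard quantum hermitian symmetric spaces as groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
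\maketitle

\begin{abstract}
Every irreducible compact hermitian symmetric space carries a pencil $\pi_t$ of homogeneous Poisson structures, quantized by a family of $C^*$-algebras depending on $t$ and on the quantum group parameter $q$. We prove that for all $q,t\in(0,1)$ the quantum algebra is the $C^*$-algebra of an amenable \'etale groupoid of lattice paths, twisted by a cocycle with values $\pm1$. The groupoid and the cocycle do not depend on $q$ and $t$. The same holds for the associated quantum flag manifolds, in particular for quantum hermitian matrices with fixed spectrum of any signature.

The groupoid comes from an integrality property of $6j$-symbols at $q=0$. We compare it with the quantum algebra by means of a gapped spin chain and of the homotopy invariance of extensions.
\end{abstract}

\section{Introduction}

A homogeneous space of a compact Poisson-Lie group can be quantized in two very different ways. Quantum group theory defines a $C^*$-algebra by algebraic means. The program of Karasev and Weinstein, in the form given to it by Hawkins \cite{Ha}, starts instead from the symplectic groupoid: a real polarization should produce a topological groupoid with a $2$-cocycle, and the quantum algebra is the twisted groupoid $C^*$-algebra of \cite{Re}. The two answers can agree only if the algebras coming from quantum groups are groupoid $C^*$-algebras in the first place. This problem goes back to the work of Sheu \cite{Sh}.

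Compact hermitian symmetric spaces are a natural test. They carry the pencil $\pi_t$ of \cite{KRR}, obtained by adding to the Bruhat structure a multiple of the invariant one. For $0<t<1$ the structure is called {\it non standard}; it has several open symplectic leaves, separated by families of smaller leaves parametrized by tori. Bonechi, Ciccoli, Qiu and Tarlini \cite{BCQT} computed a groupoid of Bohr-Sommerfeld leaves for $(\C P_n,\pi_t)$. They conjectured that it describes the quantum projective space, and asked whether their procedure works for all compact hermitian symmetric spaces. In higher rank the action variables are only continuous \cite{Bo,BQT}, and the construction of \cite{BCQT} does not apply directly.

Much is known in the standard case. The $C^*$-algebras of quantum groups and of their quotients by Poisson subgroups do not depend on $q\in(0,1)$ \cite{Gi}; their limits at $q=0$ are groupoid algebras described by Kashiwara crystals \cite{MY,SY}; standard quantum flag manifolds are graph algebras (see \cite{DZ} and the references there). Non standard spaces are not quotients by quantum subgroups, and the only published groupoid description of one of them that we know of is Sheu's, for $\C P_1$.

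In this paper we solve the problem for all the non standard spaces, including the two exceptional ones. Let $G/L$ be an irreducible compact hermitian symmetric space. To each dominant weight $\mu$ of $L$ there corresponds a $C^*$-algebra $A_{q,t,\mu}$, introduced by De Commer \cite{DC}. For $\mu=0$ it quantizes $(G/L,\pi_t)$; in general it is a quantum flag manifold. Our main result is Theorem \ref{main}, which gives an isomorphism
$$
A_{q,t,\mu}\simeq C^*(\G_\mu,\zeta)\qquad\text{for all } q,t\in(0,1).
$$
Here $\G_\mu$ is an amenable \'etale groupoid with finitely many orbits, whose units are infinite paths of dominant weights of $L$, and $\zeta$ is a cocycle with values $\pm1$. Neither depends on $q$ or $t$. The quotients by torus invariant ideals, which play the role of Poisson submanifolds, correspond to restrictions of $\G_\mu$. We construct $\G_\mu$ from representation theory and do not derive it from a polarization.

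The groupoid comes from a simple observation. If $t$ tends to zero together with $q$ at a suitable rate, the squares of the relevant $6j$-symbols are Laurent series with integer coefficients. By unitarity they lie between $0$ and $1$, so that at $q=0$ we are left with signed permutations. This replaces the theory of crystal bases; the interplay of integrality and positivity is modelled on Lusztig's characterization of signed canonical bases \cite{Lu}.

We go back from $q=0$ to $q>0$ in two steps. The torus invariant part of the algebra is the algebra of ground state observables of a spin chain, an idea that appears in rank one in \cite{GW}. We show that the chain has a gap and apply the quasi-adiabatic continuation of \cite{HW,BMNS}. The whole algebra is then rebuilt one extension at a time. Here we follow the strategy of Giselsson \cite{Gi}, and we use the theory of Pimsner, Popa and Voiculescu \cite{PPV} because the torus does not act freely. The information on representations that we need extends part of the theory of shapes developed in type $A$ by De Commer and Moore \cite{DCM,Mo}; it is organized like the rank one reductions of \cite{KS,RS}.

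The paper is organized as follows. In Section 2 we define the quantum spaces. In Section 3 we construct the groupoid. In Section 4 we study the spin chain and obtain a continuous field of $C^*$-algebras. In Section 5 we discuss irreducible representations. Finally in Section 6 we prove that the field is trivial.

\bigskip
\noindent{\bf Notations}. $G$ is a compact simply connected simple Lie group with maximal torus $T$, weight lattice $P$, dominant weights $P^+$, root lattice $Q$ and Weyl group $W$. The simple roots, simple reflections and fundamental weights are $\alpha_i,w_i,\varpi_i$, and $\rho=\sum\varpi_i$. Short roots have square length $2$. We write $Q^+=\sum\N\alpha_i$, and $\nu\le\nu'$ if $\nu'-\nu\in Q^+$.

We fix a simple root with coefficient $1$ in the highest root, and denote by $m(\lambda)\in{\mathbb Q}$ its coefficient in $\lambda\in P$. The subgroup $L\supset T$ has the roots with $m(\alpha)=0$; the other roots have $m(\alpha)=\pm1$. Its dominant weights are $P_L^+\subset P$.

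$\K$ denotes the compact operators and $\T$ the Toeplitz algebra. We write $\pi'\prec\pi$ if $\ker\pi\subset\ker\pi'$; the set of irreducible $\pi'\prec\pi$ is $\supp\pi$.

\section{Quantum groups and non standard quantum spaces}

In this Section we fix our conventions, define the algebras, and describe them in terms of intertwiners.

\subsection{Quantum groups}

We refer to \cite{Ja,KS,Lu} for the following facts. Let $0<q<1$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U_q$ has generators $E_i,F_i,K_\lambda$, $\lambda\in P$. With $K_i=K_{\alpha_i}$,
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i .
$$
Let $V_\lambda$ be the unitary simple module of highest weight $\lambda\in P^+$, and $v_{w\lambda}$ its real unit extremal vectors. The isometry $\iota:V_{\kappa+\lambda}\to V_\kappa\otimes V_\lambda$ sends $v_{\kappa+\lambda}$ to $v_\kappa\otimes v_\lambda$. We call $p_{\kappa,\lambda}=\iota\iota^*$ the {\it Cartan projection}, and similarly for more factors.

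The braiding $\check R$ is the flip, followed by $q^{-(\wt,\wt)}$ and by the quasi $R$-matrix in $U_q^-\hat\otimes U_q^+$. It is self adjoint on $V_\lambda\otimes V_\lambda$. The full twist of $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_k}$ acts on a summand $V_\nu$ by $q^{\sum c(\lambda_j)-c(\nu)}$, where $c(\nu)=(\nu,\nu+2\rho)$. In particular $\check R^2\ge q^{-2(\kappa,\lambda)}p_{\kappa,\lambda}$. The expectation of $\check R^2$ in a unit weight vector $v_\kappa\otimes\xi$ is $q^{-2(\kappa,\wt\xi)}$, so that
\begin{equation}\label{decay}
\|p_{\kappa,\lambda}(v_\kappa\otimes\xi)\|\le q^l\|\xi\|\qquad\text{if }\ \xi\perp v_\lambda,\ \kappa\in l\rho+P^+ .
\end{equation}

A finite dimensional module $V$ defines a unitary $u_V\in\End V\otimes C(G_q)$. Let $G_i$ be the quantum subgroup generated by $T$ and the $i$-th copy of $SU_{q_i}(2)$, and $T_i\subset T$ the circle of the latter. The representation $\pi_i:C(G_q)\to\T$ on $\ell^2(\N)$ sends the fundamental matrix of $SU_{q_i}(2)$ to
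$$
\begin{pmatrix}\sa&-q_i\scc\\ \scc&\sa^*\end{pmatrix},\qquad \sa|n\rangle=\sqrt{1-q_i^{2n}}\,|n-1\rangle,\qquad \scc|n\rangle=q_i^n|n\rangle .
$$
The characters of $\T$ give the points of $T_i$. If $\pi$ is a representation of an algebra with a coaction $\delta$, we write $\pi*\pi_i=(\pi\otimes\pi_i)\delta$ and $\pi z=(\pi\otimes z)\delta$ for $z\in T$. We have
\begin{equation}\label{shift}
(\pi z)*\pi_i\simeq(\pi*\pi_i)\,w_i(z)
\end{equation}
through a diagonal unitary of $\ell^2(\N)$ independent of $q$. The representation $\pi_i*\pi_i$ has the same kernel as the family $\{\pi_iz\}_{z\in T_i}$, and the family $\{\pi_iz\}_{z\in T}$ is faithful on $C(G_i)$.

\subsection{The algebras $A_{q,t,\mu}$}

Let $t\in(0,1)$ and $\chi=t/(t-1)<0$, and fix a logarithm of $\chi$. For $\mu\in P_L^+$, let $M_\mu$ be the generalized Verma module induced from the finite dimensional simple module of the Levi subalgebra on whose highest vector $K_\lambda$ acts by $\chi^{m(\lambda)/2}q^{(\mu,\lambda)}$. The operators $E_i,F_iK_i,K_i^2$ preserve a real form of $M_\mu$. By \cite[Section 2]{DC}, {\it $M_\mu$ is simple and has a positive definite scalar product such that $E_i^*=F_iK_i$}.

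Hence $V\otimes M_\mu$ is an orthogonal sum of modules $M_{\mu'}$. By comparing characters, the multiplicities are those of the tensor product of representations of $L$. The central character of $M_\mu$ is the $W$-orbit of
$$
X_\mu\in{\rm Hom}(P,\C^*),\qquad X_\mu^\lambda=\chi^{m(\lambda)}q^{2(\mu+\rho,\lambda)} .
$$
Since $G$ is simply connected, the stabilizer of the unitary part $e^{i\pi m}$ of $X_\mu$ is the Weyl group of $L$. So different $M_\mu$ have different central characters.

From now on we fix $\mu$ and write $M=M_\mu$. An intertwiner $f:V'\otimes M\to V\otimes M$ has entries $f(\xi,\eta)=\langle\xi,f\eta\rangle\in\End M$, where $\xi\in V$, $\eta\in V'$. These entries span the $*$-algebra $\Oo$ of operators that are locally finite for the adjoint action. The formula $\delta(f)=u_V^*fu_{V'}$ defines a coaction of $G_q$, and $f(\xi,\eta)$ has weight $\wt\eta-\wt\xi$.

\begin{defn}
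$A=A_{q,t,\mu}$ is the enveloping $C^*$-algebra of $\Oo$.
\end{defn}

The envelope exists because the algebras of intertwiners $\End(V\otimes M)$ are finite dimensional $C^*$-algebras. Complex conjugation on $M$ gives $A$ a real structure.

\begin{rem}{\rm
By the results of \cite{JL,VY} on dominant Verma modules, $\Oo$ is the image of the locally finite part of $U_q$, which is the algebra considered in \cite{DC}. For $\mu=0$ this is the two parameter quantization of the pencil on $G/L$, see \cite{DGS}. For Grassmannians it is realized inside the quantum group in \cite{DM}. For $G=SU(n)$ and general $\mu$ one gets the quantum hermitian matrices with fixed spectrum of \cite{DCM}. We will only use the definition above.}
\end{rem}

Let $Z_\lambda=\chi^{m(\lambda)}\check R^2\in\End(V_\lambda\otimes M)$. It acts on $M_{\mu+\nu}$ by $\chi^{m(\lambda-\nu)}q^{c(\lambda)+c(\mu)-c(\mu+\nu)}$, so it is real, self adjoint and invertible. The entry $Z_\lambda(v_\lambda,v_\lambda)$ is a multiple of $K_{-2\lambda}$. For $u\in U_q$ and $a\in\Oo$ we have $ua=(u_{(1)}\triangleright a)u_{(2)}$. The hexagon identities and the triangularity of $\check R$ then give, for weight vectors $\xi$ and $a$,
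\begin{equation}\label{comm}
Z_\lambda(\xi,v_\lambda)\,a=q^{-(\lambda+\wt\xi,\wt a)}a\,Z_\lambda(\xi,v_\lambda)+\sum_{\wt\xi_k>\wt\xi}a_kZ_\lambda(\xi_k,v_\lambda),\qquad a_k\in\Oo .
\end{equation}

\subsection{Symbols}

The {\it symbol} of $f:V_{\lambda'}\otimes M\to V_\lambda\otimes M$ is $[f]=f(v_\lambda,v_{\lambda'})$. The vector $\bar v_\lambda\otimes v_{\lambda'}$ generates $V_\lambda^*\otimes V_{\lambda'}$. Any vector of weight $\lambda'-\lambda$ in a locally finite module is its image under a module map, after adding a large weight to $\lambda$ and $\lambda'$ \cite[23.3]{Lu}. Hence $[f]$ determines $f$, and every weight vector of $\Oo$ is a symbol. For $\kappa\in P^+$ let
$$
f_\kappa=(\iota^*\otimes1)(1_{V_\kappa}\otimes f)(\iota\otimes1):V_{\kappa+\lambda'}\otimes M\to V_{\kappa+\lambda}\otimes M .
$$
Then $[f_\kappa]=[f]$, and for composable $f,g$ the estimate (\ref{decay}) gives
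\begin{equation}\label{prod}
\|[f_\kappa g_\kappa]-[f][g]\|\le q^{2l}\|f\|\|g\|,\qquad\kappa\in l\rho+P^+ .
\end{equation}

For a finite set $\Lambda\subset P^+$ let $V_\Lambda=\bigoplus_{\lambda\in\Lambda}V_\lambda$, and let $A[\Lambda]$ be the $C^*$-algebra of matrices $(a_{\lambda\lambda'})_{\lambda,\lambda'\in\Lambda}$ with $a_{\lambda\lambda'}\in A$ of weight $\lambda'-\lambda$. The symbols of the elements of $\End(V_{\kappa+\Lambda}\otimes M)$, $\kappa\in P^+$, are dense in $A[\Lambda]$. The following Lemma is a version of Berezin quantization; compare \cite{BGN} for the standard case.

\begin{lemma}\label{berezin}
Let $\kappa=l\rho$, $l\ge1$. The map $[f]\mapsto(f_{n\kappa})_n$ extends to an isometric $*$-homomorphism from $A[\Lambda]$ to the quotient of $\prod_n\End(V_{n\kappa+\Lambda}\otimes M)$ by the null sequences.
\end{lemma}
{\it Proof}. Let $[f]$ act on $\bigoplus_{\lambda\in P^+}V_\lambda\otimes M$ by $\bigoplus_\nu f_\nu$, modulo the operators whose norm on the summands with $\lambda\in n\rho+P^+$ tends to zero with $n$. This is well defined, since symbols determine intertwiners. Let $[h]=[f][g]$. The symbols of $f_\nu g_\nu-h_\nu$ tend to zero by (\ref{prod}), and they stay in a fixed finite dimensional subspace of $\Oo$. So they are the symbols of a null sequence in a fixed space of intertwiners, and $\|f_\nu g_\nu-h_\nu\|\to0$. Our map is therefore a $*$-homomorphism, and it extends to $A$. This gives $\lim\|f_{n\kappa}\|\le\|[f]\|$. The opposite inequality follows from $[f]=[f_{n\kappa}]$. \fidi

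\section{The groupoid of paths}

We are going to show that the maps $\iota\otimes1$ become combinatorial at $q=0$, and to build the groupoid out of their limits.

\subsection{Path bases}

The group $G$ is of type $A$, $B$, $C$, $D$, $E_6$ or $E_7$, so the sum of its minuscule representations is faithful. Every $V_\lambda$ is thus contained in a {\it word} $\V=V^{(k)}\otimes\dots\otimes V^{(1)}$ of minuscule modules. A {\it path} of type $\V$ is a sequence $\gamma=(\mu_0,\dots,\mu_k)$ in $P_L^+$ whose $j$-th {\it step} $\mu_j-\mu_{j-1}$ is a weight of $V^{(j)}$.

For $V$ minuscule, $V\otimes M_{\mu_0}$ is the sum of the $M_{\mu_0+\nu}$, with $\nu$ a weight of $V$ and $\mu_0+\nu\in P_L^+$, each occurring once. As highest vector of the summand we take the normalized projection of $v_\nu\otimes{\sf m}$, where $\sf m$ is the highest vector of $M_{\mu_0}$. We show below that this projection is not zero. By iteration, the summands of $\V\otimes M_{\mu_0}$ are labelled by the paths starting at $\mu_0$. Intertwiners become matrices indexed by pairs of paths with the same endpoints. For a morphism $g:\V'\to\V$ we denote by $g(\gamma,\gamma')$ the matrix of $g\otimes1$.

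Fix an even $N$ with $N(P,P)\subset\Z$, and let $\Ri$ be the ring obtained from $\Z[q^{\pm1/N}]$ by inverting all $1-q^k$, $k\ge1$. It is a principal ideal domain, and $q$ is not a root of unity in any of its residue fields. We write $X^\lambda$ for the basis of the group ring $\Ri[P]$.

\begin{lemma}\label{rational}
Let $g$ be defined over $\Ri$, and fix the steps of $\gamma$ and $\gamma'$. Let $\cal S$ be obtained from $\Ri[Q]$ by inverting $1-q^{2(\nu,\alpha)}X^\alpha$ for all roots $\alpha$ and all vertices $\mu_0+\nu$ of $\gamma$ and $\gamma'$. There are $r\in\cal S$ and a unit $r'\in\cal S$, independent of $\mu_0$, such that $g(\gamma,\gamma')$ is the value of $r/\sqrt{r'}$ at $X=X_{\mu_0}$.
\end{lemma}
{\it Proof}. Let $M(X)$ be the Verma module, with coefficients in $\Ri[P]$, of the algebra generated by $E_i,F_iK_i,K_{2\lambda}$, where $K_{2\lambda}{\sf m}=q^{-2(\rho,\lambda)}X^\lambda{\sf m}$. The quantum traces of $\check R^2$ are central and act on it by a basis of $\Z[P]^W$. Consider one step $\nu$ in a minuscule module $V$, and put $Y=Xq^{2\nu}$. Let ${\cal S}'$ be the factorial ring obtained from $\Ri[P]$ by inverting all $1-X^\alpha$ and $1-Y^\alpha$.

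We first work over the residue field of a height one prime of ${\cal S}'$. Suppose that $w(Xq^{2\nu'})=Xq^{2\nu''}$ for some $w\ne1$ and weights $\nu',\nu''$ of $V$. By transcendence degree there cannot be two independent relations of the form $X^\lambda=q^k$, so $w$ is the reflection in a root $\alpha$. Evaluating on $\lambda\perp\alpha$ we get $\nu'-\nu''\in\R\alpha$, so $\nu''=w\nu'$ or $\nu''=\nu'$. The first case gives $X^\alpha=1$. The second gives $Y^\alpha=1$ if $\nu'=\nu$. We conclude that the $Xq^{2\nu'}$ are pairwise non conjugate and that $Y$ has trivial stabilizer.

The module $V\otimes M(X)$ has a filtration with quotients $M(Xq^{2\nu'})$, and we have just shown that the centre separates them. So the central projection $\Pi$ onto $M(Y)$ is regular at each height one prime, that is, it is defined over ${\cal S}'$. Its image is generated by $\Psi=\Pi(v_\nu\otimes{\sf m})$.

We claim that $\langle\Psi,\Psi\rangle$ is a unit of ${\cal S}'$. Otherwise it vanishes in one of the above residue fields. Then the image of $\Pi$ lies in the radical of the contravariant form, so $\Pi(V\otimes\bar M)=0$ for the simple quotient $\bar M$ of $M(X)$. Now the character of $\bar M$ is that of $M(X)$ plus a combination of those of other $M(wX)$. The exact functor $\Pi(V\otimes-)$ sends $M(wX)$ to $M(wY)$, and the $wY$ are distinct. This is a contradiction.

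Composing the maps defined by the vectors $\Psi$ along $\gamma$ we get a singular vector $\Psi_\gamma$. We take $r=\langle\Psi_\gamma,(g\otimes1)\Psi_{\gamma'}\rangle$ and $r'=\langle\Psi_\gamma,\Psi_\gamma\rangle\langle\Psi_{\gamma'},\Psi_{\gamma'}\rangle$. They involve only the $X^\alpha$, since they are determined by the action of $E_i,F_iK_i,K_i^2$. They can be specialized at $X_{\mu_0}$, because $X_{\mu'}^\alpha\ne1$ for $\mu'\in P_L^+$. \fidi

We call {\it admissible} a morphism defined over $\Ri$, multiplied by the square root of a positive unit of $\Ri$. Over $\Ri$ the modules $V_\lambda$ have unimodular forms, and words split into such modules by central projections. For each $\lambda$ we can thus fix a word $\V_\lambda$ and an admissible isometry $j_\lambda:V_\lambda\to\V_\lambda$, with $\V_0$ the empty word. We always identify $V_\lambda$ with its image. The maps $\iota$ and the Cartan projections become admissible partial isometries between words.

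\subsection{The limit $q\to0$}

Choose a smooth curve $(q(s),\chi(s))\in(0,1)\times(-\infty,0)$, $0<s\le1$, that ends at the given parameters and satisfies
$$
q=s^{2N},\qquad \chi=-q\qquad\text{for small } s .
$$

\begin{proposition}\label{crystal}
Let $g$ be admissible.
\begin{itemize}
\item[$i$)] Each $g(\gamma,\gamma')$ is a power of $s$ times a smooth function on $[0,1]$.
\item[$ii$)] If $g$ is a partial isometry, then $g(\gamma,\gamma')$ is smooth on $[0,1]$, each of its derivatives is bounded uniformly in $\gamma,\gamma'$, and its value at $s=0$ is $0$ or $\pm1$.
\end{itemize}
\end{proposition}
{\it Proof}. At a vertex of a path, $X^\alpha=q^{2k}$ with $k\ne0$ if $\alpha$ is a root of $L$, and $X^\alpha=\chi^{\pm1}q^{2k}$ otherwise. By Lemma \ref{rational} we can write $g(\gamma,\gamma')=a/\sqrt b$ as follows, where all bounds are independent of the paths. The function $b$ is a product of a bounded number of factors, each of which is a cyclotomic polynomial in $q^{1/N}$ from a fixed finite list, or one of
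$$
1-q^{2k},\qquad 1+|\chi|q^{2k-2},\qquad 1+|\chi|^{-1}q^{2k},\qquad k\ge1 .
$$
The function $a$ is a Laurent polynomial in $q^{1/2N}$ and $|\chi|^{1/2}$, with bounded number of terms, bounded coefficients and bounded exponents of $|\chi|$. This proves $i$).

In case $ii$) we have $|g(\gamma,\gamma')|\le1$ for all $q$ and $\chi$. Letting $q\to0$, we see that $a$ contains no negative power of $q$, either for fixed $\chi$ or after the substitution $\chi=-q$. The uniform bounds follow, because each derivative of $x^k$ is bounded on $[0,x_0]$ uniformly in $k\in\N$, if $x_0<1$.

Finally, for $\chi=-q$ the elements that we inverted in Lemma \ref{rational} become $1\pm q^k$ with $k\neq0$. These are units of $\Z((q^{1/N}))$. So $g(\gamma,\gamma')^2$ is a Laurent series with integer coefficients and with values in $[0,1]$. Its limit at $q=0$ must be $0$ or $1$. \fidi

A partial isometry with entries $0,\pm1$ has at most one non zero entry in each row and column; if it is a projection it is diagonal. Let $B_\lambda$ be the set of paths of type $\V_\lambda$, with any starting point, that span the range of $j_\lambda j_\lambda^*$ at $s=0$. At $s=0$ the map $\iota$ takes the form
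\begin{equation}\label{split}
\gamma\mapsto\sg_{\kappa,\lambda}(\gamma)\ (\tau^\lambda\gamma)\otimes(\gamma|_\lambda),\qquad\gamma\in B_{\kappa+\lambda},\quad\sg_{\kappa,\lambda}(\gamma)=\pm1 .
\end{equation}
This defines the {\it head} $\gamma|_\lambda\in B_\lambda$ and the {\it tail} $\tau^\lambda\gamma\in B_\kappa$ of $\gamma$. They determine $\gamma$, and (\ref{split}) is coassociative.

We need to know that Cartan projections with a long overlap almost commute.

\begin{lemma}\label{angle}
Let $\kappa=l\rho$ and let $\lambda,\lambda',\kappa-\lambda,\kappa-\lambda'\in P^+$. There is a constant $C$, depending only on $G$ and on the curve, such that
$$
\epsilon(\lambda,\lambda'):=\|(p_{\lambda,\kappa}\otimes1)(1\otimes p_{\kappa,\lambda'})-p_{\lambda,\kappa,\lambda'}\|\le Cq^{l/2}.
$$
\end{lemma}
{\it Proof}. Let first $\lambda=\lambda'=\kappa$, and call the three projections $p_1,p_2,p$. Let $r_1,r_2$ be the two braidings multiplied by $q^{(\kappa,\kappa)}$. If $\nu<k\kappa$ is dominant then $c(k\kappa)-c(\nu)\ge kl$. So $\|r_j-p_j\|\le q^l$. The operator $r_1r_2r_1$ is self adjoint and its square is the normalized full twist, so also $\|r_1r_2r_1-p\|\le q^l$. Hence $\epsilon(\kappa,\kappa)^2=\|p_1p_2p_1-p\|\le4q^l$.

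Now let $\xi$ be a unit vector in the range of $1\otimes p_{\kappa,\lambda'}-p_{\lambda,\kappa,\lambda'}$, and let $\eta\in V_{\kappa-\lambda}$ be a unit vector. Applying the definition of $\epsilon(\kappa,\lambda')$ to $(\iota^*\otimes1\otimes1)(\eta\otimes\xi)$, we get $\|(p_{\kappa-\lambda,\lambda,\kappa}\otimes1)(\eta\otimes\xi)\|\le\epsilon(\kappa,\lambda')$. We average the square over $\eta$ with the normalized left quantum trace, which is a state. If $d$ is the quantum dimension, the result is
$$
\frac{d_{2\kappa}}{d_{\kappa-\lambda}d_{\kappa+\lambda}}\,\|(p_{\lambda,\kappa}\otimes1)\xi\|^2\le\epsilon(\kappa,\lambda')^2 .
$$
By Weyl's formula $1\le q^{2(\rho,\nu)}d_\nu\le(1-q^2)^{-\dim G}$, so the fraction is bounded below. Thus $\epsilon(\lambda,\lambda')\le C'\epsilon(\kappa,\lambda')$. The same argument on the right concludes the proof. \fidi

\subsection{The groupoid $\G_\mu$ and its cocycle}

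Let $\Omega$ be the projective limit of the $B_\lambda$ with respect to heads. The infinite paths starting at $\mu$ form a compact open subset $\Omega_\mu$. Tails define an action $\tau$ of the semigroup $P^+$ on $\Omega$.

At $s=0$ Lemma \ref{angle} says that the product of the two diagonal projections equals the third. By iteration, whether $\gamma\in B_\lambda$ can be put in front of $\omega\in\Omega$ depends only on $\omega|_{l\rho}$, for $l$ large. So each $\tau^\lambda$ is a local homeomorphism.

\begin{defn}
$\G_\mu$ is the restriction to $\Omega_\mu$ of the Deaconu-Renault groupoid of $\tau$:
$$
\G_\mu=\{(\omega,\lambda'-\lambda,\omega')\in\Omega_\mu\times P\times\Omega_\mu\ |\ \lambda,\lambda'\in P^+,\ \tau^\lambda\omega=\tau^{\lambda'}\omega'\}.
$$
\end{defn}

It is a Hausdorff, second countable, amenable \'etale groupoid \cite[Section 3]{SW}. Consider the tuples $(\varepsilon;\omega,\lambda,\lambda',\omega')$, with $\varepsilon=\pm1$ and $\tau^\lambda\omega=\tau^{\lambda'}\omega'$, modulo
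$$
(\varepsilon;\omega,\lambda,\lambda',\omega')\sim(\varepsilon\sg_{\kappa,\lambda}(\omega|_{\kappa+\lambda})\sg_{\kappa,\lambda'}(\omega'|_{\kappa+\lambda'});\omega,\kappa+\lambda,\kappa+\lambda',\omega').
$$
We multiply two classes by choosing representatives with the same middle weight and multiplying the signs. By coassociativity of (\ref{split}), this is a central extension of $\G_\mu$ by $\{\pm1\}$. Since $\G_\mu$ is totally disconnected, it is given by a continuous $2$-cocycle $\zeta$. We put
$$
A_0=C^*(\G_\mu,\zeta),
$$
with the action of $T$ dual to the projection $\G_\mu\to P$ and the real structure given by conjugation of functions.

At $s=0$ we call intertwiner a matrix $f$ indexed by pairs of paths in $B_\lambda\times B_{\lambda'}$ that start at $\mu$ and end at the same point. We define $f_\kappa$ as before, using (\ref{split}). The symbol $[f]\in A_0$ is the function with value $\varepsilon f(\omega|_\lambda,\omega'|_{\lambda'})$ on the classes $(\varepsilon;\omega,\lambda,\lambda',\omega')$, and zero elsewhere. Symbols span the locally constant functions with compact support, and $[f_\kappa]=[f]$. The property of heads noticed above gives $[f][g]=[f_\kappa g_\kappa]$ for large $\kappa$.

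{\it Lemma \ref{berezin} holds for $A_0$.} Indeed, for $f$ indexed by $\bigsqcup_{\lambda\in\Lambda}B_\lambda$, the element $[f]\in A_0[\Lambda]$ lies in the algebra of the compact open equivalence relation $\tau^\lambda\omega=\tau^{\lambda'}\omega'$ on $\Omega_\mu\times\Lambda$. Its norm is the largest norm of a compression of $f$ to the set of heads that can be put in front of a given infinite path. By compactness this equals $\|f_{n\kappa}\|$ for large $n$.

\begin{rem}{\rm
For $\C P_1$ we have $P_L^+=\Z$. One finds that $B_n$ consists of the walks of length $n$ that never turn back after a step increasing the distance from $-3/2$. So $\Omega_0$ has two discrete orbits, escaping to the right and to the left, which accumulate at the walk that oscillates forever between $-1$ and $-2$. This is Sheu's groupoid for the non standard sphere \cite{Sh}.}
\end{rem}

\section{A gapped spin chain}

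Let $A_s$, $0<s\le1$, be the algebra with parameters $q(s),\chi(s)$. A {\it smooth symbol} is a family $[f(s)]\in A_s$, $s\in[0,1]$, where the matrix of $f(s)$ in the path basis is smooth.

\begin{proposition}\label{flow}
For each finite $\Lambda\subset P^+$ there are isomorphisms $\theta_s:A_s[\Lambda]\to A_0[\Lambda]$ that preserve the real structure and the decomposition into matrix entries, and send smooth symbols to smooth functions of $s\in[0,1]$.
\end{proposition}
{\it Proof}. Fix $\kappa=l\rho$ with $\kappa-\Lambda\subset P^+$ and $Cq^{l/2}\le1/4$ along the curve. We define a chain with finite dimensional sites. An orthonormal basis of site $0$ is the disjoint union over $\lambda\in\Lambda$ of the paths of type $\V_\lambda$ starting at $\mu$. A basis of site $j\ge1$ consists of the paths of type $\V_\kappa$ that start at the end of some path of site $j-1$. Let $p_j(s)$ act on the sites $j,j-1$ by the matrix of the Cartan projection, and by zero on pairs of paths that cannot be concatenated. Put
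$$
H_n(s)=\sum_{j=1}^n(1-p_j(s)).
$$
By Proposition \ref{crystal} this is a real nearest neighbour interaction, smooth in $s$ uniformly in $j$.

By Lemma \ref{angle} and induction on $n$, the projection $p_{[n]}(s)$ onto $\ker H_n(s)$ is the Cartan projection of the sites $0,\dots,n$. The projections $h_j=1-p_j$ satisfy
$$
h_jh_{j+1}+h_{j+1}h_j\ge-\|p_jp_{j+1}-p_j\wedge p_{j+1}\|\,(h_j+h_{j+1})\ge-\tfrac14(h_j+h_{j+1}),
$$
see \cite[Section 6]{FNW}, and $h_jh_k\ge0$ for $|j-k|>1$. So $H_n^2\ge\frac12H_n$: the gap is at least $1/2$ for all $n$ and $s$.

We can then apply \cite[Sections 2, 4 and 5]{BMNS}. There is a bounded real odd function $w$, decaying faster than any power, such that the solution of
$$
\U_n'=iD_n\U_n,\qquad \U_n(0)=1,\qquad D_n=\int w(y)\,e^{iyH_n}H_n'e^{-iyH_n}dy
$$
satisfies $\U_n(s)^*p_{[n]}(s)\U_n(s)=p_{[n]}(0)$. Moreover $D_n$ is a quasi-local interaction and $\U_n$ obeys a Lieb-Robinson bound, uniformly in $n$ and with tails decaying faster than any power. In particular, if $x$ acts on finitely many sites, the sequences $\U_n^*x\U_n$ and $\U_nx\U_n^*$ converge in norm faster than any power of $1/n$, uniformly in $s$.

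If $x$ acts on the sites $j<k$, then $f=p_{[k]}xp_{[k]}$ preserves the endpoints of paths. So it is an intertwiner, and $p_{[n]}xp_{[n]}=f_{(n-k)\kappa}$. Conversely every element of $\End(V_{k\kappa+\Lambda}\otimes M)$ acts on finitely many sites. Lemma \ref{berezin} therefore identifies $A_s[\Lambda]$ with the closure of the set of sequences $(p_{[n]}(s)\,x\,p_{[n]}(s))_n$, modulo null sequences. Conjugation by $(\U_n(s))_n$ is the required isomorphism. It is real because $iD_n$ is real, and it preserves matrix entries because $H_n$ preserves the label $\lambda$ of site $0$.

Finally let $x(s)$ be smooth and $y_n=\U_n^*x\,\U_n$. By the formula for $D_n$, each derivative of $y_n$ grows at most polynomially in $n$, while $y_{n+1}-y_n$ decays faster than any power. By the Landau-Kolmogorov interpolation inequality, $y_n$ converges with all its derivatives. \fidi

We draw some consequences. By (\ref{prod}), a product of smooth symbols is a uniform limit of smooth symbols. If $a=\sum a_\nu$ is a finite sum of smooth symbols of weights $\nu$, the norm of $(a_{\lambda'-\lambda})\in A_s[\Lambda]$ lies between the norm of a Fej\'er mean of $a$ and the norm of $a$. So it converges to $\|a\|$ uniformly in $s$ as $\Lambda$ runs through large cubes. Hence smooth symbols generate a continuous field $(A_s)_{s\in[0,1]}$ with an action of $T$.

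Each $A_s[\Lambda]$ is a trivial field. Its fibre is AF, since $A_0[\Lambda]$ is the algebra of an increasing union of compact open equivalence relations on a totally disconnected space. The ideals of the fibres are canonically identified, by requiring that a continuous path of projections belongs to the ideal for all $s$ or for none. A $T$-invariant ideal of $A_s$ is the same as a family of ideals of the $A_s[\Lambda]$ that is compatible with inclusions and translations of $\Lambda$. So {\it the lattice of $T$-invariant ideals does not depend on $s$}, and the corresponding ideals and quotients form continuous fields.

\begin{lemma}\label{taylor}
Let $f(s)$ be a smooth family of intertwiners, and let $\xi,\eta$ be normalized images of highest vectors under powers of one $F_i$, or extremal vectors. Let $a_s$, $s>0$, be the image of $f(s)(\xi,\eta)$ in the quotient by a $T$-invariant ideal.
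\begin{itemize}
\item[$i$)] The section $a_s$ extends continuously to $s=0$. So does $a_s/\|a_s\|$, if $\|a_s\|\ge s^k$ for some $k$ and all small $s$.
\item[$ii$)] The maps $({\rm id}\otimes\pi_i)\delta:A_s\to A_s\otimes\T$ extend to a morphism of continuous fields over $[0,1]$.
\end{itemize}
\end{lemma}
{\it Proof}. $i$) Regard $f$ as a map $V_\lambda^*\otimes V_{\lambda'}\otimes M\to M$. Compose it with an admissible morphism from some $V_\nu^*\otimes V_{\nu'}$ that sends the generating vector to $\bar\xi\otimes\eta$. By Proposition \ref{crystal} $i$), it follows that $f(\xi,\eta)$ is $s^{-j}$ times a smooth symbol. By Proposition \ref{flow}, $s^ja_s$ is then a smooth function with values in a fixed Banach space. Since $a_s$ is bounded, both claims follow from Taylor's formula.

$ii$) The image of $[f]$ is $\sum f(\xi_j,\eta_k)\otimes\pi_i(u(\xi_j,v_\lambda))^*\pi_i(u(\eta_k,v_{\lambda'}))$, where $\xi_j,\eta_k$ are the normalized $F_i$-strings through the highest vectors. The first factors are continuous by $i$). The operator $\pi_i(u(\eta_k,v_{\lambda'}))$ is a contraction and a multiple of $\scc^k\sa^{n-k}$, with $n=(\lambda',\alpha_i^\vee)$, by an algebraic function of $q$. Since $\scc^k\sa^{n-k}$ has a non zero norm limit at $q=0$, this operator converges in norm too. \fidi

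\section{Irreducible representations}

In this Section $s>0$ is fixed and $A=A_s$. We show that the spectrum of $A$ is a finite union of tori, which are related to each other by the operations $*\pi_i$.

\subsection{Shapes}

For $\sigma\in W$ we write $b_\lambda^\sigma=Z_\lambda(v_{\sigma\lambda},v_\lambda)$. It is real, of weight $\lambda-\sigma\lambda$.

\begin{lemma}\label{shape}
For each irreducible representation $\pi$ there is $\sigma\in W$ with $\sigma^2=1$ such that, for all $\lambda\in P^+$, $\pi(Z_\lambda(\xi,v_\lambda))=0$ unless $\wt\xi\le\sigma\lambda$. The operator $b=\pi(b_\lambda^\sigma)$ is injective, it equals $\phi_\lambda|b|$ for a scalar $\phi_\lambda$, and
\begin{equation}\label{normal}
b\,\pi(a)=q^{-(\lambda+\sigma\lambda,\wt a)}\pi(a)\,b .
\end{equation}
\end{lemma}
{\it Proof}. As $Z_\lambda$ is invertible, there is a vector $\xi$ of maximal weight $\nu$ such that $b=\pi(Z_\lambda(\xi,v_\lambda))\ne0$. By (\ref{comm}), $b$ satisfies (\ref{normal}) with $\nu$ in place of $\sigma\lambda$. Taking adjoints, so does $b^*$. Their kernels are invariant, hence zero.

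Let $\lambda',\nu',b'$ be another such choice, and put $k=(\lambda+\nu,\lambda'-\nu')$, $k'=(\lambda'+\nu',\lambda-\nu)$. The two ways of commuting $b$ with $b'$ give $k=-k'$, and those of commuting $b$ with $b'^*$ give $k=k'$. So $(\nu,\nu')=(\lambda,\lambda')$ and $(\nu,\lambda')=(\lambda,\nu')$. Thus $\nu=\sigma\lambda$ for a symmetric linear isometry $\sigma$. Since $\sigma\lambda\in W\lambda$ for all $\lambda\in P^+$, we have $\sigma\in W$. Finally $|b|$ satisfies (\ref{normal}) too, so the phase of $b$ commutes with $\pi(A)$. \fidi

We call $\sigma$ the {\it shape} of $\pi$ and $\phi_\lambda(\pi)$ its {\it phases}. If $\pi'\prec\pi$ has shape $\sigma'$, then $\sigma'\lambda\le\sigma\lambda$, with equality if and only if $\pi'(b_\lambda^\sigma)\ne0$.

Let $T^\sigma$ be the fixed group of $\sigma$ and $T_\sigma$ its identity component. By (\ref{normal}) the imaginary powers of the $|\pi(b^\sigma_\lambda)|$ implement $T_\sigma$. On the other hand $\phi_\lambda(\pi z)=z^{\lambda-\sigma\lambda}\phi_\lambda(\pi)$. So the stabilizer of $\pi$ lies between $T_\sigma$ and $T^\sigma$. The space of $\pi$ is a sum of {\it weight spaces} $\Hi[h]$ for $T_\sigma$, with $h\in\frac{1+\sigma}2P$. On $\Hi[h]$ the operator $|\pi(b_\lambda^\sigma)|$ is $q^{-2(\lambda,h)}$ times a constant independent of $h$. In particular each $(\varpi_j,h)$ is bounded above. Hence $\pi(b^\sigma_\rho)$ is compact as soon as the weight spaces are finite dimensional.

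We put $\lambda_i=\rho-\varpi_i$. Its stabilizer in $W$ is $\{1,w_i\}$.

\begin{lemma}\label{rankone}
Let $\pi$ be irreducible of shape $\sigma$, and $\tilde\pi=\pi*\pi_i$.
\begin{itemize}
\item[$i$)] Let $\sigma\alpha_i<0$ and $\sigma\alpha_i\ne-\alpha_i$. Then $\tilde\pi$ is irreducible of shape $w_i\sigma w_i$, it determines $\pi$, and $\phi_\lambda(\tilde\pi)=\pm\phi_\lambda(\pi)$ for $\lambda\perp\alpha_i$.
\item[$ii$)] Let $\sigma\alpha_i=\pm\alpha_i$, and write $\{\sigma,w_i\sigma\}=\{\sigma_+,\sigma_-\}$ with $\sigma_\pm\alpha_i=\pm\alpha_i$. Then $\supp\tilde\pi$ is the closure of a set of representations of shape $\sigma_+$ that have the same phases as $\pi$ for $\lambda\perp\alpha_i$. No subrepresentation of $\tilde\pi$ has shape $\sigma_-$.
\end{itemize}
\end{lemma}
{\it Proof}. Let $\lambda\perp\alpha_i$. Since $v_\lambda$ is fixed by $SU_{q_i}(2)$,
\begin{equation}\label{string}
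\tilde\pi(Z_\lambda(\xi,v_\lambda))=0\quad\text{unless}\quad\wt\xi\in\sigma\lambda-Q^++\Z\alpha_i .
\end{equation}

$i$) Let $\xi_0=v_{w_i\sigma\lambda},\dots,\xi_n=v_{\sigma\lambda}$ be the orthonormal $\alpha_i$-string and $b=\pi(b_\lambda^\sigma)$. We have $y_j:=\tilde\pi(Z_\lambda(\xi_j,v_\lambda))=b\otimes\pi_i(u(\xi_n,\xi_j))^*$. So $y_0=\pm b\otimes\scc^n$ and $\sum y_j^*y_j=|b|^2\otimes1$. For $\lambda=\lambda_i$ we have $n>0$, and $y_1$ is a non zero multiple of $b\otimes\scc^{n-1}\sa$. From these three operators we recover $1\otimes\scc$ and $1\otimes\sa$ by formulas that do not depend on $\pi$. So an intertwiner from $\pi_1*\pi_i$ to $\pi_2*\pi_i$, with $\pi_1,\pi_2$ of shape $\sigma$, has the form $x\otimes1$. Since $\pi(f)\otimes1=\pi_i(u)\tilde\pi(f)\pi_i(u)^*$, the operator $x$ intertwines $\pi_1$ and $\pi_2$. So $\tilde\pi$ is irreducible and determines $\pi$. By (\ref{string}) its shape sends $\lambda_i$ to $w_i\sigma\lambda_i$. It is $w_i\sigma w_i$, because $w_i\sigma$ is not an involution. The phases are read from $y_0$.

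$ii$) For $\lambda\perp\alpha_i$ we have $\tilde\pi(b_\lambda^\sigma)=\pi(b^\sigma_\lambda)\otimes1$, which is injective. By (\ref{string}), an element of $\supp\tilde\pi$ that does not kill $b^\sigma_{\lambda_i}$ has shape $\sigma_\pm$, and it has the stated phases. Let
$$
Y_{jk}=Z_\rho(\xi_j,\eta_k),\qquad j,k\in\{0,1\},
$$
where $\xi_0=v_{\sigma_+\rho},\xi_1$ and $\eta_0=v_\rho,\eta_1$ are the orthonormal $\alpha_i$-strings. Then $Y_{00}=b_\rho^{\sigma_+}$ and $Y_{10}=\pm b_\rho^{\sigma_-}$. Omitting $\pi$,
\begin{align*}
\tilde\pi(Y_{00})&=Y_{00}\otimes\sa^*\sa+Y_{01}\otimes\sa^*\scc+Y_{10}\otimes\scc\sa+Y_{11}\otimes\scc^2,\\
\tilde\pi(Y_{10})&=-q_iY_{00}\otimes\scc\sa-q_iY_{01}\otimes\scc^2+Y_{10}\otimes\sa^2+Y_{11}\otimes\sa\scc .
\end{align*}
With $x=1\otimes\scc^{-1}\sa$, one checks that $[x,\tilde\pi(Y_{00})]=(q_i-q_i^{-1})\tilde\pi(Y_{10})$ on each $\Hi\otimes|n\rangle$. Let $x_k$ be the bounded truncation of $x$ to $n\le k$. Each second factor in $\tilde\pi(Y_{00})$ is a scalar plus a weighted shift with weights $O(q_i^n)$. So the commutators $[x_k,\tilde\pi(Y_{00})]$ are uniformly bounded and converge weakly to $(q_i-q_i^{-1})\tilde\pi(Y_{10})$.

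By compression, a subrepresentation that kills $Y_{00}$ kills also $Y_{10}$. Its support then contains no element of shape $\sigma_\pm$, so it kills $b_{\lambda_i}^\sigma$, and it is zero. Thus $\tilde\pi$ is non degenerate on the intersection of the ideals generated by $Y_{00}$ and by $b_{\lambda_i}^\sigma$. Both claims follow. \fidi

\subsection{Finiteness and descent}

\begin{proposition}\label{finite}
The spectrum of $A$ consists of finitely many $T$-orbits, and all irreducible representations have finite dimensional weight spaces. In particular $A$ is of type I, and if $\pi'\prec\pi$ have the same shape then $\pi'\simeq\pi$.
\end{proposition}
{\it Proof}. For each shape, the last sentence follows from the compactness of $\pi(b_\rho^\sigma)$. We prove the first by induction on the length of $\sigma$.

Let $\sigma=1$. The entries of the $Z_\lambda$ span the image of the locally finite part of $U_q$. Its localization at the $K_{-2\lambda}$ is the algebra generated by $E_i,F_iK_i,K_{2\lambda}$ (see \cite[Section 3]{DC}). So this algebra acts on the algebraic sum of the weight spaces, with the central character of $M$. There are singular weight vectors $\psi$, since weights are bounded above, and each has parameter $wX_\mu$ for some $w\in W$.

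Fix $w$. The vector $v_\lambda\otimes\psi$ is singular, so it lies in the block of $\End(V_\lambda\otimes M)$ that corresponds to the unique $\mu'\in P_L^+$ with $X_{\mu'}$ conjugate to $X_\mu q^{2w^{-1}\lambda}$. The size of this block is at most the multiplicity of the weight $\mu'-\mu$ in $V_\lambda$. This weight is at bounded distance from $W\lambda$, so the size is at most some $d$ independent of $\lambda$. Since $\langle\psi,\pi([f])\psi\rangle$ depends only on that block of $f$, the states of all such $\psi$, in all $\pi$ of shape $1$, span a space of dimension at most $d^2$ on $A^T$.

The weight spaces of inequivalent $T$-invariant irreducible representations are inequivalent irreducible $A^T$-modules. So orthonormal weight vectors define linearly independent states, and altogether the singular vectors span a finite dimensional space. Hence there are finitely many $\pi$. The maps $(E_i):\Hi[h]\to\bigoplus_i\Hi[h+\alpha_i]$ have finite dimensional kernel, so $\dim\Hi[h]<\infty$ by descending induction.

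If $\sigma\ne1$, choose $i$ with $\sigma\alpha_i<0$. If $\sigma\alpha_i\ne-\alpha_i$, the claim follows from Lemma \ref{rankone} $i$) and (\ref{shift}), since $\Hi[h]\otimes|0\rangle$ lies in a weight space of $\tilde\pi$.

Let finally $\sigma=\sigma_-$. The weights $\lambda-\sigma_+\lambda$ with $\lambda\perp\alpha_i$ span the $(-1)$-eigenspace of $\sigma_+$. So, by induction, the set in Lemma \ref{rankone} $ii$) is finite. As $\pi\prec\tilde\pi$, we get $\pi\prec\pi_+$ for some $\pi_+$ of shape $\sigma_+$.

Fix a weight $h$ of $\pi$. Let $e\in\pi_+(A^T)$ be the spectral projection of $|b^\sigma_{\lambda_i}|$ for the value that it takes on $\Hi[h]$. As the $(\varpi_j,\cdot)$ are bounded above, the weights of $\pi_+$ in the range of $e$ lie on finitely many lines parallel to $\alpha_i$. The element $Y_{10}$ commutes with $e$ and shifts these weights by $\alpha_i$. The irreducible representations of $\pi_+(A)/\K$ that do not kill $e$ have shape $\sigma_-$, so $Y_{10}$ and $Y_{10}^*$ are injective in all of them. Hence $eY_{10}$ is invertible in $e\pi_+(A)e$ modulo compact operators. It follows that the weight spaces in the range of $e$ have bounded dimension.

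So $e\pi_+(A^T)e$ is subhomogeneous, and so is its quotient $\pi(A^T)|_{\Hi[h]}$. The latter is also the image of $A^{T^\sigma}$, because the $b_\lambda^\sigma$ are non zero scalars on $\Hi[h]$ and their weights generate $(1-\sigma)P$. Now $A^{T_\sigma}$ acts irreducibly on $\Hi[h]$, and $A^{T^\sigma}$ is its fixed algebra under a finite group. So $\Hi[h]$ is a finite sum of irreducible $A^{T^\sigma}$-modules \cite{Ri}, and it is finite dimensional.

It remains to count the orbits of shape $\sigma_-$. The set $(\supp\tilde\pi)T$ is the closure of a union of orbits of shape $\sigma_+$, so it has finitely many possible values. We claim that it determines $\pi T$. Any $\pi''\in\supp\tilde\pi$ is contained in the restriction of an irreducible representation of $\pi(A)\otimes\T$, that is, in $\pi'z$ or in $\pi'*\pi_i$ with $\pi'\prec\pi$. If $\pi''$ has shape $\sigma_-$, then $\pi'(b^\sigma_{\lambda_i})\ne0$, so $\pi'$ has shape $\sigma_-$ and $\pi'\simeq\pi$. By Lemma \ref{rankone} $ii$) we must have $\pi''\simeq\pi z$. \fidi

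\begin{lemma}\label{descent}
If $\sigma\alpha_i>0$ and $\sigma\alpha_i\ne\alpha_i$, every irreducible $\pi$ of shape $\sigma$ is equivalent to $\pi'*\pi_i$ for some $\pi'$ of shape $w_i\sigma w_i$.
\end{lemma}
{\it Proof}. Let $\lambda=\lambda_i$. Divide $A$ by the entries $Z_\lambda(\xi,v_\lambda)$ with $\wt\xi\notin\sigma\lambda-Q^++\Z\alpha_i$. In the quotient, take the ideal $B$ generated by the entries with $\wt\xi\in\sigma\lambda+\Z\alpha_i$. Then $G_i$ acts on $B$, and the spectrum of $B$ consists of the representations of shapes $\sigma$ and $w_i\sigma w_i$.

Let $J\subset B$ be the common kernel of the $\pi'*\pi_i$, for $\pi'$ of shape $w_i\sigma w_i$. Since the $\pi_iz$ are faithful on $C(G_i)$, formula (\ref{shift}) shows that $J$ is $G_i$-invariant. It is enough to prove that $J=0$. Indeed the $\pi'*\pi_i$ form finitely many compact orbits, so we then have $\pi\prec\pi'*\pi_i$ for some $\pi'$, and Proposition \ref{finite} applies.

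Suppose that $J\ne0$. All its irreducible representations have shape $\sigma$, so they map $J$ to compact operators. Averaging over $G_i$ gives a non zero positive invariant element of $J$. Its spectrum is discrete away from zero, because there are finitely many orbits. So $J$ contains an invariant projection $e\ne0$. By Lemma \ref{shape}, $b=b_\lambda^\sigma e$ is invertible in $eJe$. Choose an irreducible $\pi$ with $\pi(e)\ne0$. Then $(\pi*\pi_i)(b)$ is an invertible matrix of finite size over $\T$, with symbol $z\mapsto z^{\lambda-\sigma\lambda}\pi(b)$, $z\in T_i$. Since $(\lambda-\sigma\lambda,\alpha_i)\ne0$, its Fredholm index is not zero. This is a contradiction. \fidi

\section{The quantum spaces as groupoid $C^*$-algebras}

We now let $s$ vary in $[0,1]$ and prove that the field $(A_s)$ is trivial.

\subsection{The strata}

By Proposition \ref{finite} and Section 4, the field has a finite series of $T$-invariant ideals such that, for $s>0$, the spectrum of each subquotient $J_s$ is a single orbit.

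\begin{lemma}\label{strata}
Each field $(J_s)_{s\in[0,1]}$ is $T$-equivariantly trivial. In this trivialization its spectrum has a point whose phases are roots of unity for all $s>0$.
\end{lemma}
{\it Proof}. For $s>0$ the algebra $J_s$ is induced from an action of a closed subgroup of $T$ on the compact operators. So $J_s^T$ is a direct sum of elementary algebras, and the same is true of $J_0^T$. Since $J_0^T$ is AF with real matrix units, it has a real minimal projection. Let $e_s\in J_s^T$ be its transport by Proposition \ref{flow}. It is full in $J_s$, which has no proper non zero $T$-invariant ideal.

The weight spaces of $e_sJ_se_s$ and of $J_se_s$ are corners of the trivial fields $J_s[\Lambda]$, so they are trivial fields of Hilbert spaces. Those of $e_sJ_se_s$ are zero, or are spanned by a real unitary $u_\nu(s)$ that we can choose continuous in $s$. Here $\nu$ runs through a sublattice of $P$. The relations $u_\nu u_{\nu'}=\pm u_{\nu+\nu'}$ do not depend on $s$. This trivializes $e_sJ_se_s$. Continuous orthonormal bases of one weight space for each coset of the sublattice trivialize the Hilbert module $J_se_s$, and so its algebra of compact operators $J_s$.

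Take an irreducible representation in which $u_\nu^2=1$ for $\nu$ in a basis of the sublattice. All $u_\nu$ then have finite order. Since $e_sb_\lambda^\sigma e_s$ is a non zero real multiple of $u_{\lambda-\sigma\lambda}$, the phases are roots of unity. \fidi

This identifies the spectra of all $A_s$ as $T$-sets, but not yet as topological spaces. Each point $\pi$ gives a strongly continuous family $\pi^s$ of representations on a fixed space, with fixed weight spaces. Its shape does not depend on $s$, since it is determined by the stabilizer.

We call {\it torsion points} the translates of the points of Lemma \ref{strata} by elements of finite order. For any $s>0$, a point is torsion if and only if $\phi_\lambda$ is a root of unity for a set of weights such that the $\lambda-\sigma\lambda$ span the $(-1)$-eigenspace of $\sigma$. If $\sigma\alpha_i\ne-\alpha_i$, the weights $\lambda\perp\alpha_i$ are enough. A {\it special} set is a finite union of sets $\pi T'$, with $\pi$ a torsion point and $T'$ a subtorus. There are only countably many special sets.

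\begin{lemma}\label{torsion}
Let $s>0$ and let $\pi$ be a torsion point. Then $\supp(\pi*\pi_i)$ is either the closure of a finite set of torsion points, or $(\supp\pi)T_i$.
\end{lemma}
{\it Proof}. In the cases of Lemma \ref{rankone} the first alternative holds. In the remaining case $\pi\simeq\pi'*\pi_i$ by Lemma \ref{descent}, and $\pi_i*\pi_i$ has the same kernel as $\{\pi_iz\}_{z\in T_i}$. \fidi

\subsection{The boundary of a representation}

We say that a quotient $(D_s)$ of the field by a $T$-invariant ideal is {\it rigid} if it has a trivialization that induces the above identification of the spectra, and if the closures of its torsion points are special. The trivialization is not required to be equivariant. Quotients of a rigid field by $T$-invariant ideals are rigid.

Consider a step of our series, and assume that $\bar D$ is rigid:
\begin{equation}\label{step}
0\to J_s\to D_s\to\bar D_s\to0 .
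\end{equation}
Let $\pi$ be a torsion point of $J$, on an infinite dimensional space $\Hi$. Using the trivialization of $\bar D$, it defines homomorphisms $\beta_s:\bar D_0\to B(\Hi)/\K$.

\begin{proposition}\label{boundary}
The ideal $I=\ker\beta_s$ does not depend on $s\in[0,1]$, and $\supp\beta_s$ is special. If the image in $\bar D$ of a continuous section $a$ of $D$ lies in $I$, then $\pi^s(a_s)$ is norm continuous in $s$.
\end{proposition}
{\it Proof}. Let $\sigma$ be the shape of $\pi$. We distinguish two cases.

\smallskip
{\it First case: $\sigma\alpha_i>0$ and $\sigma\alpha_i\ne\alpha_i$ for some $i$.} By Lemma \ref{descent}, $\pi^1\simeq\pi'^1*\pi_i$ for a torsion point $\pi'$ of $\bar D$, acting on a space $\Hi'$. By Lemma \ref{taylor} $ii$), $\tilde\pi^s=\pi'^s*\pi_i$ is defined for all $s\in[0,1]$.

We claim that $\tilde\pi^s\simeq\pi^s$. By (\ref{shift}), $T_\sigma$ is implemented in $\tilde\pi^s$ by a representation independent of $s$. Its weight spaces are finite dimensional, as we see at $s=1$. On each of them $\tilde\pi^s$ gives a continuous path of representations of the AF algebra $A_0^T\simeq A_s^T$. The ranks of projections are constant along the path, and so is its equivalence class. Therefore $\tilde\pi^s$ factors through $D_s$, it is non degenerate on $J_s$, and $\tilde\pi^s(e_s)$ has the same rank as $\pi^s(e_s)$. So $\tilde\pi^s$ is irreducible and defines a continuous path in the spectrum of $J$. By Lemma \ref{rankone} $i$) this path consists of torsion points for $s>0$, so it is constant.

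The field $\pi'^s(A_s)$ is trivial, because $\bar D$ is rigid. Thus $\pi^s$ sends continuous sections to continuous sections of the trivial field $\pi'^s(A_s)\otimes\T$, in which $\K(\Hi')\otimes\K$ is a constant ideal. Hence both the norm and the essential norm of $\pi^s(a_s)$ are continuous in $s$, for every continuous section $a$. If $\pi^{s_0}(a_{s_0})$ is compact, we subtract from $a$ a constant section of $J$ with the same value in $\pi^{s_0}$, and conclude that $\pi^s(a_s)$ is norm continuous at $s_0$.

For $s>0$, the set $\supp\beta_s$ is the closure of the union of $(\supp\pi')T_i$ and of the sets $\supp(\pi''*\pi_i)$, where $\pi''$ runs through the special set $\supp\pi'\setminus\{\pi'\}$. It is special by (\ref{shift}), Lemma \ref{torsion} and the rigidity of $\bar D$. So $\ker\beta_s$ takes countably many values. For $a\in\bar D_0$, the continuous function $\|\beta_s(a)\|$ has countable range, and it must be constant.

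\smallskip
{\it Second case: $\sigma$ fixes a set $\Sigma$ of simple roots and makes the others negative.} Let $w_\Sigma$ be the longest element generated by $\Sigma$. Then $\sigma w_\Sigma$ makes all simple roots negative, so it is the longest element $w_0$ of $W$. It follows that $-w_0\Sigma=\Sigma$, and that the $(-1)$-eigenspace of $\sigma$ has a basis of dominant weights $\lambda\perp\Sigma$ with $\sigma\lambda=w_0\lambda=-\lambda$. Passing to a quotient, we may assume that $J$ is essential in $D$.

Let $\lambda$ belong to this basis and $s>0$. Since $-\lambda$ is the lowest weight, $b_\lambda^\sigma$ is the only non zero entry of the column $Z_\lambda v_\lambda$ in $D_s$. By (\ref{comm}) it is central. Its modulus is central and $T$-invariant, hence a scalar. This scalar is at least $\|Z_\lambda^{-1}\|^{-1}$, which is a power of $s$ near $0$. By Lemma \ref{taylor} $i$), applied to $s^kZ_\lambda$ for large $k$, the central unitaries $c_\lambda=b_\lambda^\sigma/\|b_\lambda^\sigma\|$ form a continuous section of $D$ over $[0,1]$. At torsion points their values are roots of unity for $s>0$, hence constant. So, as functions on the spectrum, the $c_\lambda$ do not depend on $s$.

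Let $B_s$ be the quotient of $D_s$ by the elements $c_\lambda-\pi(c_\lambda)$. This is an upper semicontinuous field with an action of $T_\sigma$, and $\pi^s$ factors through it. Its spectrum is a finite union of $T_\sigma$-orbits of torsion points, independent of $s$ as a set. So $B_s^{T_\sigma}$ is an iterated extension of direct sums of elementary algebras, and it is AF. The set $\supp\beta_s$ is a union of these orbits, so it is special.

Let $O$ be one of the orbits lying in the spectrum of $\bar D$, and let $O'$ be its smallest invariant open neighbourhood in the union of such orbits. Since $\bar D$ is rigid, $O'$ does not depend on $s$. The ideals of the $B_s$ defined by $O'$ and by the spectrum of $J$ are thus the fibres of an invariant ideal of sections. Near any $s_0$ this ideal contains a continuous section $e_O$ of $T_\sigma$-invariant projections that does not vanish on $O$. Indeed such a projection exists at $s_0$, and it extends by functional calculus.

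Now $O\subset\supp\beta_s$ if and only if $\pi^s(e_O(s))$ has infinite rank. The rank of this projection on each weight space is constant in $s$. So $\supp\beta_s$ is locally constant, hence constant. Moreover, if $O\not\subset\supp\beta_s$ then $\pi^s(e_O(s))$ has constant finite rank and is norm continuous. The sections whose image under $\pi^s$ is compact and norm continuous near $s_0$ form a closed ideal. It contains $J$, the $c_\lambda-\pi(c_\lambda)$ and these $e_O$, which generate the preimage of $I$ in each fibre. This proves the last claim. \fidi

\subsection{The isomorphism}

We will use the following form of the homotopy invariance of homogeneous extensions, due to Pimsner, Popa and Voiculescu \cite{PPV}.

\begin{proposition}\label{ppv}
Let $E$ be a separable unital $C^*$-algebra of type I and $Y$ a finite dimensional cube. Consider a unital $*$-homomorphism from $E$ to the corona algebra of $C(Y)\otimes\K$ whose evaluation at each point of $Y$ is injective. Then it is conjugate, by a unitary multiplier, to a constant one.
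\end{proposition}

We can now prove our main result.

\begin{theorem}\label{main}
Let $G/L$ be an irreducible compact hermitian symmetric space and $\mu\in P_L^+$. For all $q,t\in(0,1)$ there is an isomorphism
$$
A_{q,t,\mu}\simeq C^*(\G_\mu,\zeta)
$$
that induces a $T$-equivariant homeomorphism of the spectra. The quotients of $A_{q,t,\mu}$ by $T$-invariant ideals correspond to the restrictions of $(\G_\mu,\zeta)$ to the closed invariant subsets of $\Omega_\mu$.
\end{theorem}
{\it Proof}. We show that the field $D$ in (\ref{step}) is rigid. By induction, starting from $\bar D=0$, the field $A$ is then rigid, and $A_1\simeq A_0$.

If the irreducible representations of $J$ are finite dimensional, then $J$ is unital, $D=J\oplus\bar D$, and Lemma \ref{strata} is enough. So assume that they are infinite dimensional. The closures of torsion points are special by Proposition \ref{boundary}, and it remains to find the trivialization.

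The algebra of sections of $D$ is an extension of $C[0,1]\otimes\bar D_0$ by $C[0,1]\otimes J_0$. It is enough to find a unitary multiplier $v$ of $C[0,1]\otimes J_0$ that conjugates its Busby map to that of the constant field with fibre $D_0$. Indeed $v$ then gives an isomorphism of fields that is the identity on $\bar D$ and on the spectrum of $J$.

Fix a torsion point $\pi$ of $J$, with $\beta_s$ and $I$ as above. Triangulate the torus $\pi T$ so that the orbit map has a continuous section $y\mapsto z(y)\in T$ over each simplex $\Delta$. The representations $\pi z(y)$ identify the restriction of $C[0,1]\otimes J_0$ to $Y=\Delta\times[0,1]$ with $C(Y)\otimes\K$. Let $\Gamma$ and $\Gamma_0$ be the automorphisms of $C(Y)\otimes\bar D_0$ given at $(y,s)$ by the action of $z(y)$ on $\bar D_s\simeq\bar D_0$ and on $\bar D_0$, respectively. Extended $C(Y)$-linearly, the two Busby maps over $Y$ are $\beta\circ\Gamma$ and $\beta_0\circ\Gamma_0$, where $\beta$ is defined by the family $\pi^s$.

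By Proposition \ref{boundary}, $\beta$ kills $C(Y)\otimes I$ and has kernel $I$ at each point. The automorphism $\Gamma\Gamma_0^{-1}$ acts trivially on the spectrum, so it preserves this ideal. Hence $\beta\Gamma\Gamma_0^{-1}$ and $\beta_0$ define homomorphisms of $E=\bar D_0/I$ as in Proposition \ref{ppv}. They agree at $s=0$, so over $Y$ both are conjugate to the same constant one.

We construct $v$ by induction on the skeleta, with $v=1$ at $s=0$. Suppose that it is given over $Y'=(\partial\Delta\times[0,1])\cup(\Delta\times\{0\})$. After the above conjugations, it is a unitary over $Y'$ that commutes with the constant homomorphism in the corona algebra. Its composition with a retraction $Y\to Y'$ has the same property over $Y$. This extends $v$, and proves that $D$ is rigid.

The identification of the spectra is equivariant, so the isomorphism preserves $T$-invariant ideals. Those of $A_0$ correspond to the open invariant subsets of $\Omega_\mu$, because the $A_0[\Lambda]$ are algebras of AF equivalence relations. \fidi

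\begin{corollary}
The $C^*$-algebra $A_{q,t,\mu}$ does not depend on $q,t\in(0,1)$, up to isomorphism. The groupoid $\G_\mu$ has finitely many orbits, and $C(\Omega_\mu)$ is a Cartan subalgebra of $A_{q,t,\mu}$.
\end{corollary}
{\it Proof}. The first claim is clear. Each $J_0$ is the algebra of a minimal restriction of $\G_\mu$. Its unit space is discrete, because $J_0^T$ is a direct sum of elementary algebras. So it is one orbit, and the rank of its free abelian isotropy group is the dimension of the spectrum of $J$. By Lemma \ref{rankone} the representations of shape $1$ are dense, and they are fixed by $T$. So the units with trivial isotropy are dense, and \cite{Re2} applies. \fidi

\section{Conclusions}

\noindent{\it Bohr-Sommerfeld leaves}. Theorem \ref{main} shows that every non standard quantum hermitian symmetric space has the form predicted by the quantization of the symplectic groupoid. We have not shown that $\G_0$ is the groupoid of Bohr-Sommerfeld leaves of a multiplicative integrable model. It gives a precise target for the extension of \cite{BCQT} to higher rank.

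\smallskip
\noindent{\it The cocycle}. The role of the prequantization cocycle was left open in \cite{BCQT}. Our result shows that a cocycle with values $\pm1$ is always enough. We do not know whether $\zeta$ is a coboundary in general.

\smallskip
\noindent{\it The modular function}. The modular vector field of $\pi_t$ generates a circle in $T$, and the corresponding $1$-cocycle of $\G_\mu$ is a multiple of $(\omega,\nu,\omega')\mapsto(\rho,\nu)$. Proposition \ref{flow} identifies the $T$-invariant subalgebras, and Theorem \ref{main} is equivariant on the spectrum. Whether the isomorphism itself can be chosen equivariant remains open.

\end{document}
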